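\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\vc}{vc}

\begin{document}

\title[Elementary Error Analysis for Optimal Stopping]
{An Elementary Error Analysis of Monte Carlo Algorithms for Optimal Stopping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Optimal stopping, American options, Longstaff-Schwartz algorithm,
least squares, Monte Carlo methods.}

\begin{abstract}
We give a short proof of the consistency theorem and the error estimate of
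Egloff (2005) for the dynamic look-ahead algorithm, with one set of sample
paths used at all dates. We analyze the backward recursion on the simulated
paths themselves, where least squares is a Euclidean projection. The only
tools are Hoeffding's inequality, Sauer's lemma and a volume bound. The
constants improve, and almost sure convergence needs no additional
hypothesis. The original statements require corrections, which we justify
by counterexamples.
\end{abstract}

\maketitle

\section{Introduction}

High-dimensional American options are commonly priced by regressing
simulated cash flows on the current state, one exercise date after another.
Egloff (2005) analyzed a family of such methods, the dynamic look-ahead
algorithms, for convex and bounded approximation spaces of finite
Vapnik-Chervonenkis (VC) dimension. His two main results, Theorems 5.1 and
5.3 of that paper, are a consistency theorem and an error estimate with
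sample error of order $\log(n)/n$. In this paper we prove both by elementary
means.

The difficulty is that all regressions use the same paths. The cash flow on
one path depends on exercise rules fitted to all the others, so the responses
are not independent. Egloff overcomes this by a uniform estimate over a class
of centered losses. He bounds the VC-dimension of the class of cash flows,
converts it into covering numbers by the theorem of Haussler (1995), and
applies the localized deviation inequality of Lee, Bartlett and Williamson
(1996).

We need none of these steps, nor any symmetrization. On each path the cash
flow equals the true continuation value, plus a stopped martingale, plus a
remainder bounded by the later errors on that path. The martingale increments
do not depend on the algorithm. The algorithm only decides which of them are
switched on, and before an increment is drawn the possible decisions form a
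short list. Moreover, a convex class of finite VC-dimension is finite
dimensional, so only a low-dimensional projection of the increments matters.
Hoeffding's inequality and a union bound control that projection. The errors
then satisfy a linear recursion in the empirical norm, which we compare with
the $L_2$-norm at the end.

Section \ref{sec:background} discusses earlier work and states our tools.
Sections \ref{sec:stopping} and \ref{sec:algorithm} recall the stopping
problem and the algorithm. Section \ref{sec:results} contains the results and
explains where, and why, they must differ from the printed originals. The
proofs are in Section \ref{sec:proofs}.

\section{Background}\label{sec:background}

\subsection{Error Analysis of Regression Algorithms}

The algorithms go back to Tsitsiklis and Van Roy (1999) and Longstaff and
Schwartz (2001). Cl\'ement, Lamberton and Protter (2002) prove convergence for
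a fixed linear space. Egloff (2005) lets the space grow with the sample and
obtains rates. Egloff, Kohler and Todorovic (2007) simplify the analysis by
changing the algorithm: they simulate new paths at every date. Zanger (2009,
2013, 2018, 2020) removes convexity and other hypotheses within the VC
framework, and the last of these papers treats a single sample and arbitrary
classes of finite VC-dimension. We do not recover this greater generality.

Several of our ingredients are known. Estimating the error at the design
points first, and changing norms afterwards, is standard in regression, see
Gy\"orfi, Kohler, Krzy\.zak and Walk (2002, Chapter 11). Related arguments for
backward recursions appear in Lemor, Gobet and Warin (2006) and Fromkorth and
Kohler (2011). Our martingale is the one in the dual method of Rogers (2002)
and Haugh and Kogan (2004). Lemma \ref{lem:path} is a pathwise form of the
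Lipschitz estimate of Cl\'ement et al.\ (2002) and Egloff (2005, Proposition
6.4). Egloff also uses the contraction property of convex projections, in the
$L_2$-norm. The square root bound in the proof of Lemma \ref{lem:norms} is of
the type given by Okamoto (1959) for the binomial law, and we regard Lemma
\ref{lem:dim} as folklore. The step that we have not met elsewhere is the
treatment of the reused sample one martingale increment at a time, in
Proposition \ref{prop:decomp} and Lemma \ref{lem:noise}.

\subsection{Probabilistic Tools}

We use three textbook facts.
\begin{enumerate}
\item[(T1)] Hoeffding (1963). Let $Z_1,\dots,Z_n$ be independent and centered,
with $Z_i$ in an interval of length $\ell_i$ and $\sum\ell_i^2\le\sigma^2$.
Then $\PP(\sum Z_i>\sigma\sqrt{y/2})\le e^{-y}$ for $y>0$.
\item[(T2)] Sauer (1972). Let $1\le d\le n$. If $S\subset\{0,1\}^n$ does not
realize all $2^{d+1}$ patterns on any set of $d+1$ coordinates, then $S$ has
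at most $(en/d)^d$ elements.
\item[(T3)] A subset of a ball of radius $R$ in a normed space of dimension at
most $d$ contains an $\eta$-net of at most $(1+2R/\eta)^d$ points. (Take a
maximal $\eta$-separated subset and compare volumes.)
\end{enumerate}

\subsection{Basic Notations}

On $\RR^n$ we put $\langle a,b\rangle_n=n^{-1}\sum a_ib_i$ and
$|a|_n=\langle a,a\rangle_n^{1/2}$. Products of vectors are taken
coordinatewise. A class $\cH$ of real functions shatters $x_1,\dots,x_j$ if,
for some thresholds $r_1,\dots,r_j$, the vectors
$(1_{\{h(x_i)>r_i\}})_{i\le j}$, $h\in\cH$, exhaust $\{0,1\}^j$. The largest
such $j$ is $\vc(\cH)$. Theorem numbers in Egloff (2005) refer to the version
arXiv:math/0408276.

\section{Review of Discrete Time Optimal Stopping}\label{sec:stopping}

Let $\mathbf X=(X_0,\dots,X_T)$ be a Markov process in $\RR^m$ and let $\mu_t$
be the law of $X_t$. A function with index $t$ is evaluated at $X_t$, and its
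norm $\|\cdot\|_2$ is that of $L_2(\mu_t)$. For nonnegative payoffs
$f_t\in L_2(\mu_t)$, the continuation values $q_t$ and the value functions
$v_t$ are given by
\begin{equation}\label{eq:dp}
q_T=f_T,\qquad v_t=\max(f_t,q_t),\qquad
q_{t-1}(x)=E[v_t(X_t)\mid X_{t-1}=x].
\end{equation}
By the Markov property,
\begin{equation}\label{eq:xi}
\xi_s=v_s(X_s)-q_{s-1}(X_{s-1}),\qquad 1\le s\le T,
\end{equation}
has conditional mean zero given $X_0,\dots,X_{s-1}$. If $0\le f\le\beta$,
then $q_t$ and $v_t$ also take values in $[0,\beta]$.

A sequence of functions $h=(h_0,\dots,h_T)$ suggests stopping as soon as
$h_s\le f_s$. Following this rule from date $s$, and settling for $h_{s+w}$ if
it has not stopped by date $s+w$, pays $\vartheta_{s:w}(f,h)$, where
\begin{equation}\label{eq:cash}
\begin{split}
\vartheta_{s:0}(f,h)&=\max(f_s,h_s),\\
\vartheta_{s:w}(f,h)&=1_{\{h_s\le f_s\}}f_s
 +1_{\{h_s>f_s\}}\vartheta_{s+1:w-1}(f,h),\qquad w\ge1.
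\end{split}
\end{equation}

\section{Optimal Stopping by Recursive Least Squares}\label{sec:algorithm}

Let $\mathbf X_i=(X_{i,0},\dots,X_{i,T})$, $i=1,\dots,n$, be independent
copies of $\mathbf X$. We write $\PP$ and $\EE$ for probability and
expectation over this sample. For $t<T$ choose a nonempty class $\cH_t$ of
measurable functions on $\RR^m$ and a look-ahead parameter
$0\le w(t)\le T-t-1$. The dynamic look-ahead algorithm sets $\hat q_T=f_T$
and, for $t=T-1,\dots,0$, takes
\begin{equation}\label{eq:erm}
\hat q_t\in\operatorname*{arg\,min}_{h\in\cH_t}\ \frac1n\sum_{i=1}^n
\big(h(X_{i,t})-\vartheta_{t+1:w(t)}(f,\hat q)(\mathbf X_i)\big)^2 .
\end{equation}
The choice $w\equiv0$ is the Tsitsiklis-Van Roy algorithm, and $w(t)=T-t-1$ is
the Longstaff-Schwartz algorithm. As in Egloff (2005), the minimizers are
understood to exist and to be chosen measurably. We make no further use of his
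assumption that $\cH_t$ is closed.

\section{Main Results}\label{sec:results}

For a real $\beta>0$ and an integer $d\ge1$ we consider the condition
\begin{enumerate}
\item[$(\mathbf H_{\beta,d})$] For every $s<T$, $\cH_s$ is a convex set of
functions bounded in absolute value by $\beta$, and $\vc(\cH_s)\le d$.
\end{enumerate}
Nothing is assumed about the law of the Markov process.

\subsection{Consistency and Convergence}

\begin{thm}\label{thm:consistency}
Let $f_s\in L_2(\mu_s)$ be nonnegative payoffs. For each $n$ let the classes
$\cH_{n,s}$ satisfy $(\mathbf H_{\beta_n,d_n})$, and assume
\begin{equation}\label{eq:dense}
\inf_{h\in\cH_{n,s}}\|h-q_s\|_2\to0\qquad\text{for all }s<T.
\end{equation}
Let $\hat q_{n,t}$ be computed from $n$ paths with these classes, the payoff
$\min(f,\beta_n)$ and any look-ahead parameters. If
\begin{equation}\label{eq:growth}
\beta_n\to\infty,\qquad \frac{d_n\beta_n^2\log\beta_n}{n}\to0,
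\end{equation}
then $\|\hat q_{n,t}-q_t\|_2\to0$ almost surely and in $L_2(\PP)$, for every
$t$.
\end{thm}

\begin{proof}
See Section \ref{sec:final}.
\end{proof}

This contains Theorem 5.1 of Egloff (2005), which asserts convergence in
probability and in $L_1(\PP)$, and almost sure convergence under the further
condition $\beta_n^2\log(n)/n\to0$. That theorem asks for $\bigcup_n\cH_{n,s}$
to be dense, and its proof uses this in the form \eqref{eq:dense}. For
increasing classes, denseness implies \eqref{eq:dense}. Denseness alone cannot
suffice, since it allows $\cH_{n,s}=\{0\}$ for all odd $n$.

\subsection{Error Estimate and Sample Complexity}

We measure approximation error and error propagation by
\[
A_t=\max_{t\le s<T}\ \inf_{h\in\cH_s}\|h-q_s\|_2,\qquad
\Gamma_T=0,\qquad \Gamma_t=1+\sum_{s=t+1}^{t+w(t)+1}\Gamma_s .
\]
By induction $1\le\Gamma_t\le2^{T-t-1}$ for $t<T$, and $\Gamma_t=T-t$ if
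$w\equiv0$.

\begin{thm}\label{thm:rate}
Assume $0\le f\le\beta$, $(\mathbf H_{\beta,d})$ and $n\ge d$. Let $t<T$,
$k=T-t$ and $L=d\log(100n/d)$. For every $u\ge0$, with probability at least
$1-e^{-u}$,
\begin{equation}\label{eq:tail}
\|\hat q_t-q_t\|_2\le
\Gamma_t\Big(A_t+6\beta k^{3/2}\sqrt{\frac{L+u}{n}}\,\Big).
\end{equation}
Moreover,
\begin{equation}\label{eq:mean}
\EE\|\hat q_t-q_t\|_2^2\le
2\Gamma_t^2\Big(A_t^2+36\beta^2k^3\,\frac{L+1}{n}\Big).
\end{equation}
\end{thm}

\begin{proof}
See Section \ref{sec:final}.
\end{proof}

In particular, $\|\hat q_t-q_t\|_2^2\le2\Gamma_t^2A_t^2+\eps$ holds with
probability at least $1-\delta$ whenever
$n\eps\ge72\Gamma_t^2\beta^2k^3(L+\log(1/\delta))$. For comparison with the
original estimate we introduce its exponent,
\[
\nu(w)=2d\big(2(w+2)\log_2(e(w+2))+1\big).
\]

\begin{cor}\label{cor:original}
Assume $0\le f\le\beta$ and $(\mathbf H_{\beta,d})$, and put
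$\bar w=T-t-1\ge0$. For all $n\ge1$ and all look-ahead parameters,
\begin{equation}\label{eq:original}
\EE\|\hat q_t-q_t\|_2^2\le2\cdot16^{\bar w}\Big(A_t^2
+(\bar w+2)\,\beta^2\,\frac{\nu(\bar w)\log(1024\,e\,n)}{n}\Big).
\end{equation}
\end{cor}

\begin{proof}
See Section \ref{sec:final}.
\end{proof}

\subsection{Discussion and Remarks}

With $w=w(t)$, Theorem 5.3 of Egloff (2005) bounds the left side of
\eqref{eq:original} by
\begin{equation}\label{eq:printed}
\begin{split}
2\cdot16^{w}\Big(&\max_{t\le s\le t+w+1}\ \inf_{h\in\cH_s}\|h-q_s\|_2^2\\
&+(w+2)\,\frac{6998\beta^2+\log(6998K\beta^2)+\nu(w)\log n}{n}\Big).
\end{split}
\end{equation}
Here $K$ is $(1024e\beta)^{\nu(w)}$ times a factor greater than one that
depends only on $d$ and $w$. There is a side condition $n\ge382\beta^2/\eps$,
with $\eps$ unspecified, which we do not need.

For $w(t)=T-t-1$ and $\beta=1$, Corollary \ref{cor:original} implies
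\eqref{eq:printed} with the printed constants. Otherwise it makes two changes:
$\bar w$ replaces $w(t)$, and the logarithms carry a factor $\beta^2$. The
following examples show that \eqref{eq:printed} is false without such changes.

\begin{rem}[The horizon must enter]
Let $X_0=\dots=X_T$ be uniform on $\{0,\dots,T-1\}$, $f_T=1$, $f_s=0$ for
$s<T$, and $w\equiv0$. Let $\cH_s$ consist of the $[0,1]$-valued functions on
the state space that vanish at $s$. Then $q_s=1$, and each squared
approximation error is $1/T$. Once every state occurs in the sample,
$\hat q_s$ is the indicator of $\{0,\dots,s-1\}$, so $\hat q_0=0$. Hence
$\EE\|\hat q_0-q_0\|_2^2\to1$ as $n\to\infty$, while \eqref{eq:printed} tends
to $2/T$. For $T\ge3$ the bound fails, even with the maximum taken over all
dates. In the original proof the recursion is stopped after $w+1$ dates
(Corollary 6.2 there), whereas it has to run to the horizon.
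\end{rem}

\begin{rem}[The factor $\beta^2$ must enter]
Let $T=1$, let $X_0$ be uniform on $d$ points, and let $f_1(X_1)$ be uniform on
$\{0,\beta\}$ and independent of $X_0$. Let $\cH_0$ consist of all
$[0,\beta]$-valued functions on these points. The approximation error
vanishes, and $\hat q_0$ averages the responses at each sampled point. If $N$
is binomial with parameters $n\ge d$ and $1/d$, the Cauchy-Schwarz inequality
gives
\[
\EE\|\hat q_0-q_0\|_2^2\ge\frac{\beta^2}{4}\,\EE[N^{-1};N>0]
\ge\frac{\beta^2}{4}\,\frac{\PP(N>0)^2}{\EE N}\ge\frac{\beta^2d}{11\,n}.
\]
For $d=10^6$, $n=\lceil\beta^3\rceil$ and $\beta\to\infty$ this exceeds
\eqref{eq:printed}, which is $(27992+o(1))\beta^2/n$. In the original proof
the logarithms do carry a factor $6998\beta^2$, which is lost after the
integration of the tail bound.
\end{rem}

The exceptional probability in our proof is bounded without reference to $w$.
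Theorem \ref{thm:rate} therefore also holds for look-ahead parameters chosen
from the sample, with $2^{T-t-1}$ in place of $\Gamma_t$.

\section{Proofs}\label{sec:proofs}

We first derive a deterministic recursion for the errors on the sample. We
then bound its noise terms and compare the empirical norm with the $L_2$-norm.
Until the proof of Theorem \ref{thm:rate} is complete, its hypotheses are in
force.

\subsection{Error Decomposition}

\begin{lem}\label{lem:dim}
The space $V_t=\operatorname{span}(\cH_t-\cH_t)$ has dimension at most $d$.
\end{lem}

\begin{proof}
Let $h_0,\dots,h_j\in\cH_t$ be such that $h_1-h_0,\dots,h_j-h_0$ are linearly
independent. There are points $x_1,\dots,x_j$ for which the matrix
$((h_i-h_0)(x_l))_{i,l}$ is invertible. By convexity, the set
$\{(h(x_1),\dots,h(x_j)):h\in\cH_t\}$ contains a nondegenerate simplex of
$\RR^j$. Taking the coordinates of an interior point as thresholds, we see
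that $\cH_t$ shatters $x_1,\dots,x_j$. Hence $j\le d$.
\end{proof}

For $t<s$ let
\[
I_{t,s}(h)=\prod_{t<r<s}1_{\{h_r>f_r\}}
\]
indicate that the rule $h$ does not stop strictly between $t$ and $s$. It is a
function of the path up to date $s-1$.

\begin{lem}\label{lem:path}
For every $h$ and $0\le w\le T-t-1$, on every path,
\[
\Big|\vartheta_{t+1:w}(f,h)-q_t-\sum_{s=t+1}^{t+w+1}I_{t,s}(h)\,\xi_s\Big|
\le\sum_{s=t+1}^{t+w+1}|h_s-q_s| .
\]
\end{lem}

\begin{proof}
For $w=0$ the left side is $|\max(f_{t+1},h_{t+1})-\max(f_{t+1},q_{t+1})|$,
and the claim is clear. For $w\ge1$ put $\chi=1_{\{h_{t+1}>f_{t+1}\}}$. By
\eqref{eq:xi} and \eqref{eq:cash},
\[
\vartheta_{t+1:w}(f,h)-q_t
=\xi_{t+1}+\chi\big(\vartheta_{t+2:w-1}(f,h)-q_{t+1}\big)-\rho,
\]
where $\rho=v_{t+1}-(1-\chi)f_{t+1}-\chi q_{t+1}$. If $\chi=1$, then
$\rho=(f_{t+1}-q_{t+1})^+$ and $f_{t+1}<h_{t+1}$. If $\chi=0$, then
$\rho=(q_{t+1}-f_{t+1})^+$ and $f_{t+1}\ge h_{t+1}$. In both cases
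$0\le\rho\le|h_{t+1}-q_{t+1}|$. Since $I_{t,t+1}=1$ and
$I_{t,s}=\chi I_{t+1,s}$ for $s\ge t+2$, induction on $w$ finishes the proof.
\end{proof}

From now on a function of the path also stands for the vector of its values on
the $n$ sample paths. Let $\Pi_t$ be the orthogonal projection of $\RR^n$ onto
the image of $V_t$. It has rank at most $d$ and depends only on
$X_{1,t},\dots,X_{n,t}$. We define the empirical errors and the noise terms
\[
\eps_t=|\hat q_t-q_t|_n,\qquad
N_{t,s}=\big|\Pi_t\big(I_{t,s}(\hat q)\,\xi_s\big)\big|_n .
\]
Note that $\eps_T=0$.

\begin{prop}\label{prop:decomp}
For every sample and every $t<T$,
\[
\eps_t\le\inf_{h\in\cH_t}|h-q_t|_n+\sum_{s=t+1}^{t+w(t)+1}(N_{t,s}+\eps_s).
\]
\end{prop}

\begin{proof}
Let $C$ be the closure of the image of $\cH_t$ in $\RR^n$, and let $\pi$ be
the nearest point map onto this convex set. The map $\pi$ is $1$-Lipschitz.
It is unchanged when a vector $z$ with $\Pi_tz=0$ is added to its argument,
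because $\langle z,g\rangle_n$ is constant for $g\in C$.

By Lemma \ref{lem:path}, the vector of responses in \eqref{eq:erm} is
$q_t+Z+R$, where $Z=\sum_sI_{t,s}(\hat q)\xi_s$ and $|R|_n\le\sum_s\eps_s$,
with sums over $t<s\le t+w(t)+1$. Thus
$\hat q_t=\pi(q_t+Z+R)=\pi(q_t+\Pi_tZ+R)$, and
\[
\eps_t\le|\pi(q_t)-q_t|_n+|\hat q_t-\pi(q_t)|_n
\le\inf_{h\in\cH_t}|h-q_t|_n+|\Pi_tZ|_n+|R|_n .\qedhere
\]
\end{proof}

\subsection{Two Deviation Bounds}

The next lemma is where the reuse of the sample is dealt with.

\begin{lem}\label{lem:noise}
For $t<s\le T$ and $y>0$,
\[
\PP\big(N_{t,s}>\beta\sqrt{2y/n}\,\big)\le5^d(en/d)^{d(s-t-1)}e^{-y}.
\]
\end{lem}

\begin{proof}
Condition on all $n$ paths up to date $s-1$. This fixes $\Pi_t$. It also
fixes the set $S$ of all vectors $I_{t,s}(h)\in\{0,1\}^n$ obtained from
functions $h_r\in\cH_r$, $t<r<s$. The vector $I_{t,s}(\hat q)$ still depends
on the future of the paths, but it belongs to $S$. Since $\vc(\cH_r)\le d$,
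(T2) shows that each factor $1_{\{h_r>f_r\}}$ ranges over at most $(en/d)^d$
vectors. So $S$ has at most $(en/d)^{d(s-t-1)}$ elements.

By (T3), the unit ball of the range of $\Pi_t$ contains a $\frac12$-net $B$ of
at most $5^d$ points. For every $z\in\RR^n$ we have
$|\Pi_tz|_n\le\max_{b\in B}\langle b,z\rangle_n+\frac12|\Pi_tz|_n$. Therefore
\[
N_{t,s}\le2\max_{b\in B,\ c\in S}\langle b,c\,\xi_s\rangle_n .
\]
Under the conditional law the coordinates of $\xi_s$ are independent and
centered, and each lies in an interval of length $\beta$. For fixed $b$ and
$c$, (T1) with $\sigma^2=\beta^2/n$ shows that
$\langle b,c\,\xi_s\rangle_n>\beta\sqrt{y/(2n)}$ has conditional probability
at most $e^{-y}$. Sum over $b$ and $c$, and integrate over the conditioning.
\end{proof}

For $s<T$ let
\[
D_s=\sup_{h\in\cH_s}\big|\,|h-q_s|_n-\|h-q_s\|_2\,\big| .
\]

\begin{lem}\label{lem:norms}
For $y\ge d$,
\[
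\PP\big(D_s>\tfrac94\beta\sqrt{y/n}\,\big)\le2(33n/d)^de^{-y}.
\]
\end{lem}

\begin{proof}
Fix $h\in\cH_s$. The function $\phi=(h-q_s)^2/(2\beta)^2$ takes values in
$[0,1]$. Let $p$ be its mean and $\bar\phi$ its sample mean. We claim that
\begin{equation}\label{eq:sqrt}
\PP\Big(\big|\sqrt{\bar\phi}-\sqrt p\,\big|>\sqrt{y/n}\Big)\le2e^{-y}.
\end{equation}
We may assume $p>0$. For $a>0$ define $\lambda$ by $e^\lambda=\sqrt{a/p}$. By
convexity, $Ee^{\lambda\phi}\le1+p(e^\lambda-1)\le\exp(p(e^\lambda-1))$.
Markov's inequality and $\lambda\ge1-e^{-\lambda}$ give
\[
\PP(\lambda\bar\phi\ge\lambda a)
\le\exp\big(-n[\lambda a-p(e^\lambda-1)]\big)
\le\exp\big(-n(\sqrt a-\sqrt p\,)^2\big).
\]
The choices $\sqrt a=\sqrt p\pm\sqrt{y/n}$ bound the two tails in
\eqref{eq:sqrt}. If the smaller value is not positive, the lower tail is
empty.

A translate of $\cH_s$ lies in the ball of radius $2\beta$ of $V_s$, for the
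supremum norm. By Lemma \ref{lem:dim} and (T3), $\cH_s$ contains a net of
radius $\eta=\beta d/(8n)$ in this norm with at most
$(1+32n/d)^d\le(33n/d)^d$ points. Apply \eqref{eq:sqrt} to each of them.
Replacing $h$ by a nearest point of the net changes each of the two norms in
$D_s$ by at most $\eta$. Outside an event of the stated probability we
therefore have $D_s\le2\beta\sqrt{y/n}+2\eta$. Finally,
$2\eta\le\frac14\beta\sqrt{y/n}$ because $d\le\min(n,y)$.
\end{proof}

\subsection{Proof of the Main Results}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Put $y=k(L+u)$ and $\alpha=\beta\sqrt{y/n}$. By Lemmas \ref{lem:noise} and
\ref{lem:norms}, the inequalities
\begin{equation}\label{eq:good}
D_s\le\tfrac94\alpha,\qquad N_{s,r}\le\tfrac32\alpha
\qquad(t\le s<r\le T)
\end{equation}
all hold, except with probability at most
\[
\Big(2k+\frac{k(k+1)}2\Big)\Big(\frac{33n}{d}\Big)^{dk}e^{-y}
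\le3^k\Big(\frac{33}{100}\Big)^{dk}e^{-ku}\le e^{-u}.
\]
Assume \eqref{eq:good}. For $t\le s<T$ we have
$\inf_{h\in\cH_s}|h-q_s|_n\le A_t+D_s$, so Proposition \ref{prop:decomp} gives
\[
\eps_s\le M+\sum_{r=s+1}^{s+w(s)+1}\eps_r,\qquad
M=A_t+\big(\tfrac94+\tfrac32k\big)\alpha .
\]
Since $\eps_T=0$, backward induction yields $\eps_s\le\Gamma_sM$. Hence
\[
\|\hat q_t-q_t\|_2\le\eps_t+D_t\le\Gamma_tM+\tfrac94\alpha
\le\Gamma_t(A_t+6k\alpha),
\]
which is \eqref{eq:tail}. Squaring shows that
\[
\PP\Big(\|\hat q_t-q_t\|_2^2>
2\Gamma_t^2\big(A_t^2+36\beta^2k^3(L+u)/n\big)\Big)\le e^{-u},
\]
and integration over $u\ge0$ gives \eqref{eq:mean}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:original}]
If $n<d$, the right side of \eqref{eq:original} exceeds the trivial bound
$4\beta^2$. If $n\ge d$, use \eqref{eq:mean} with $k=\bar w+1$. Both
$\Gamma_t^2$ and $k^2$ are at most $4^{\bar w}$, and
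$L+1\le d\log(1024\,e\,n)$. Since $4\log_2(2e)>9$, we also have
$36kd\le9(k+1)^2d\le(\bar w+2)\nu(\bar w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:consistency}]
Let $q^{(n)}$ be the continuation value for the payoff $\min(f,\beta_n)$. We
have $q_T-q^{(n)}_T=(f_T-\beta_n)^+$. By \eqref{eq:dp} and Jensen's
inequality,
\[
\|q_{s-1}-q^{(n)}_{s-1}\|_2\le\|(f_s-\beta_n)^+\|_2+\|q_s-q^{(n)}_s\|_2 .
\]
Dominated convergence gives $\|q_s-q_s^{(n)}\|_2\to0$ for all $s$. This
settles the case $t=T$. By \eqref{eq:dense}, it also shows that the
approximation errors $A_t$ of the truncated problems tend to zero.

By \eqref{eq:growth}, $\kappa_n=d_n/n\to0$. Distinguishing the cases
$\kappa_n\ge\beta_n^{-4}$ and $\kappa_n<\beta_n^{-4}$, we find for large $n$
\[
\beta_n^2\kappa_n\log(1/\kappa_n)\le
\max\big(4\beta_n^2\kappa_n\log\beta_n,\ \sqrt{\kappa_n}\log(1/\kappa_n)\big)
\to0 .
\]
So $L_n=d_n\log(100n/d_n)$ satisfies $\beta_n^2L_n/n\to0$. Now apply Theorem
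\ref{thm:rate} to the truncated problems, using $\Gamma_t\le2^T$. By
\eqref{eq:mean}, $\|\hat q_{n,t}-q^{(n)}_t\|_2\to0$ in $L_2(\PP)$. The
function $d\mapsto d\log(100n/d)$ increases on $[1,n]$, so $L_n\ge\log n$.
With $u=2L_n$, the bound \eqref{eq:tail} therefore fails with probability at
most $n^{-2}$, while its right side tends to zero. The Borel-Cantelli lemma
gives almost sure convergence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CLP} Cl\'ement, E., Lamberton, D. and Protter, P. (2002). An analysis
of a least squares regression method for American option pricing.
\emph{Finance Stoch.} 6, 449--471.

\bibitem{E} Egloff, D. (2005). Monte Carlo algorithms for optimal stopping and
statistical learning. \emph{Ann. Appl. Probab.} 15, 1396--1432.
arXiv:math/0408276.

\bibitem{EKT} Egloff, D., Kohler, M. and Todorovic, N. (2007). A dynamic
look-ahead Monte Carlo algorithm for pricing Bermudan options. \emph{Ann.
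Appl. Probab.} 17, 1138--1171.

\bibitem{FK} Fromkorth, A. and Kohler, M. (2011). Analysis of least squares
regression estimates in case of additional errors in the variables. \emph{J.
Statist. Plann. Inference} 141, 172--188.

\bibitem{GKKW} Gy\"orfi, L., Kohler, M., Krzy\.zak, A. and Walk, H. (2002).
\emph{A Distribution-Free Theory of Nonparametric Regression}. Springer.

\bibitem{HK} Haugh, M. B. and Kogan, L. (2004). Pricing American options: a
duality approach. \emph{Oper. Res.} 52, 258--270.

\bibitem{Ha} Haussler, D. (1995). Sphere packing numbers for subsets of the
Boolean $n$-cube with bounded Vapnik-Chervonenkis dimension. \emph{J. Combin.
Theory Ser. A} 69, 217--232.

\bibitem{Ho} Hoeffding, W. (1963). Probability inequalities for sums of
bounded random variables. \emph{J. Amer. Statist. Assoc.} 58, 13--30.

\bibitem{LBW} Lee, W. S., Bartlett, P. L. and Williamson, R. C. (1996).
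Efficient agnostic learning of neural networks with bounded fan-in. \emph{IEEE
Trans. Inform. Theory} 42, 2118--2132.

\bibitem{LGW} Lemor, J.-P., Gobet, E. and Warin, X. (2006). Rate of
convergence of an empirical regression method for solving generalized backward
stochastic differential equations. \emph{Bernoulli} 12, 889--916.

\bibitem{LS} Longstaff, F. A. and Schwartz, E. S. (2001). Valuing American
options by simulation: a simple least-squares approach. \emph{Rev. Financ.
Stud.} 14, 113--147.

\bibitem{O} Okamoto, M. (1959). Some inequalities relating to the partial sum
of binomial probabilities. \emph{Ann. Inst. Statist. Math.} 10, 29--35.

\bibitem{R} Rogers, L. C. G. (2002). Monte Carlo valuation of American
options. \emph{Math. Finance} 12, 271--286.

\bibitem{S} Sauer, N. (1972). On the density of families of sets. \emph{J.
Combin. Theory Ser. A} 13, 145--147.

\bibitem{TVR} Tsitsiklis, J. N. and Van Roy, B. (1999). Optimal stopping of
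Markov processes: Hilbert space theory, approximation algorithms, and an
application to pricing high-dimensional financial derivatives. \emph{IEEE
Trans. Automat. Control} 44, 1840--1851.

\bibitem{Z09} Zanger, D. Z. (2009). Convergence of a least-squares Monte Carlo
algorithm for bounded approximating sets. \emph{Appl. Math. Finance} 16,
123--150.

\bibitem{Z13} Zanger, D. Z. (2013). Quantitative error estimates for a
least-squares Monte Carlo algorithm for American option pricing. \emph{Finance
Stoch.} 17, 503--534.

\bibitem{Z18} Zanger, D. Z. (2018). Convergence of a least-squares Monte Carlo
algorithm for American option pricing with dependent sample data. \emph{Math.
Finance} 28, 447--479.

\bibitem{Z20} Zanger, D. Z. (2020). General error estimates for the
Longstaff-Schwartz least-squares Monte Carlo algorithm. \emph{Math. Oper.
Res.} 45, 923--946.

\end{thebibliography}

\end{document}
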